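\documentclass[10pt]{article}
\usepackage{amssymb,amsfonts,amsthm,amsmath,fullpage,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\tv}{\mathbf{t}}
\newcommand{\oo}{\mathbf{o}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\Ee}{\mathbb{E}}
\newcommand{\Ed}{\Ee^d}
\newcommand{\vol}{{\rm vol}}
\newcommand{\card}{{\rm card}}
\newcommand{\eps}{\varepsilon}

\title{Counterexamples for totally and locally separable packings\\ in high dimensions\footnote{2020 Mathematics Subject Classification: 52C17, 52C07, 52A21.}}
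\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
A packing is totally separable if every two of its members are separated by a hyperplane that misses the interiors of all members. It is locally separable if each member and those touching it form a totally separable packing. Bezdek (Mathematika 67(3): 714--729, 2021) conjectured that a $d$-dimensional cube of edge length $\ell$ holds at most $\ell^d$ totally separable balls of unit diameter, as it does for $d=2,3$. We disprove this. For every fixed $\ell>1$ the cube holds at least $d^{(1/4-o(1))d}$ such balls. The conjecture fails for $d=256$ and for all $d\geq 460$, and the edge length at which it starts to fail is $1+(2+o(1))/\sqrt d$. We also construct totally separable packings of congruent ellipsoids that are exponentially denser than the cubic lattice packing of balls. A second conjecture of Bezdek says that totally and locally separable ball packings have the same largest contact number. We show that the corresponding statement fails by an exponential factor for smooth convex bodies arbitrarily close to the ball.
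\end{abstract}

\section{Introduction}

We work in the Euclidean space $\Ed$ with origin $\oo$, inner product $\langle\cdot,\cdot\rangle$, norm $\|\cdot\|$ and volume $\vol_d(\cdot)$. We write $\B^d[\p,r]$ for the closed ball with center $\p$ and radius $r$, and put $\omega_d:=\vol_d(\B^d[\oo,1])$. A convex body is {\it smooth} if it has exactly one supporting hyperplane at each boundary point.

Following G. Fejes T\'oth and L. Fejes T\'oth \cite{FeFe}, a packing of convex bodies is {\it totally separable}, or a {\it TS-packing}, if every two members are separated by a hyperplane that meets the interior of no member. The basic example consists of the unit diameter balls centered at the integer points. Its density is $2^{-d}\omega_d$. In low dimensions this example cannot be beaten. To make this precise, let $N(d,\ell)$ be the largest size of a TS-packing of unit diameter balls inside a $d$-dimensional cube of edge length $\ell\geq 1$. Then $N(2,\ell)\leq\ell^2$ by \cite{FeFe}, and $N(3,\ell)\leq\ell^3$ by a theorem of Kert\'esz \cite{Ke}. Bezdek \cite{Be21} proposed the following extension, stated here after rescaling.

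\begin{conjecture}[Bezdek]\label{cube-conj}
$N(d,\ell)\leq\ell^d$ for all $d\geq4$ and $\ell\geq1$.
\end{conjecture}

Our first main result shows that this is false by a superexponential factor.

\begin{theorem}\label{cube-theorem}
{\rm (i)} If $d\geq2$ and $s:=(\ell-1)\sqrt d\geq1$, then
\begin{equation}\label{main-bound}
N(d,\ell)\geq\frac1s\left(\frac{s}{26}\right)^{d/2}.
\end{equation}
In particular, $N(d,\ell)\geq d^{(1/4-o(1))d}$ as $d\to\infty$, for every fixed $\ell>1$.

{\rm (ii)} Conjecture~\ref{cube-conj} fails for $d=256$ and for every $d\geq460$.
\end{theorem}

The idea is that a large part of the volume of a high-dimensional cube lies in a thin spherical shell, and that many balls centered in such a shell can be cut off one at a time. Hadwiger's counterexample \cite{Had} to the lattice point conjecture of Wills is an earlier instance of a counting inequality that is sharp for boxes and breaks down in high dimensions.

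\begin{remark}\label{exposed}
In the packings that prove (\ref{main-bound}), each ball is separated from all the others by a single hyperplane. Every packing in the cube with this property has at most $(1+\sqrt s)^d$ members. Thus, for such packings, (\ref{main-bound}) is sharp up to a factor $C^d$ with an absolute constant $C$. The proof, given in Section~\ref{sec:cube}, is the argument of Dudley \cite{Du} from the approximation of convex bodies.
\end{remark}

We can also locate the edge length at which the conjectured inequality stops being true.

\begin{theorem}\label{threshold-theorem}
For every $0<\eta<1$ and all sufficiently large $d$,
\begin{align*}
N(d,\ell)&\leq\ell^d\qquad\text{if}\quad 1\leq\ell\leq1+\frac{2-\eta}{\sqrt d},\\
N(d,\ell)&>\ell^d\qquad\text{if}\quad 1+\frac{2+\eta}{\sqrt d}\leq\ell\leq\frac{\sqrt d}{60}.
\end{align*}
\end{theorem}

Conjecture~\ref{cube-conj} was meant to imply that no TS-packing of congruent balls in $\Ed$ has density above $2^{-d}\omega_d$. We do not decide this weaker statement. Our packings cannot simply be repeated periodically, because their separating hyperplanes would run into the other copies. However, the next two results show that the density bound fails under each of two natural relaxations.

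The first relaxation is due to Bezdek and L\'angi \cite{BeLa}. For an $\oo$-symmetric convex body $\K$ and $\rho\geq1$, a packing $\{\x_i+\K\}$ is {\it $\rho$-separable} if, for each $i$, the members contained in $\x_i+\rho\K$ form a TS-packing.

\begin{corollary}\label{rho-corollary}
For all $d\geq2$ and $\rho\geq1$ there is a $\rho$-separable packing of congruent balls in $\Ed$ whose lower density is at least
$\frac1\rho\left(\frac{d}{1800\rho}\right)^{d/2}2^{-d}\omega_d$.
\end{corollary}

So a proof of the density bound for balls must use separability over distances that grow at least linearly with $d$.

The second relaxation replaces balls by congruent ellipsoids. It is proved in \cite{FeFe} that a TS-packing of congruent copies of a centrally symmetric convex domain has density at most the ratio of the area of the domain to that of a smallest parallelogram containing it (see also the survey \cite{BeLaS}). For an ellipsoid in $\Ed$ and its smallest circumscribed parallelotope, the ratio is $2^{-d}\omega_d$. Hence the planar theorem does not extend to high dimensions, by the following statement.

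\begin{theorem}\label{ellipsoid-theorem}
Let $d\geq2$ and $k:=\lfloor d/2\rfloor$. There is a periodic TS-packing of congruent ellipsoids in $\Ed$ of density at least
\[
\frac1{k+1}\left(\frac{11}{6\sqrt3}\right)^k2^{-d}\omega_d .
\]
This exceeds $2^{-d}\omega_d$ for every $d\geq154$.
\end{theorem}

We turn to contact numbers. The {\it contact number} of a finite packing is the number of its touching pairs. As in \cite{Be21}, a packing is {\it locally separable}, or an {\it LS-packing}, if each member and the members touching it form a TS-packing. Let $c_{TS}(\K,n)$ and $c_{LS}(\K,n)$ be the largest contact numbers of TS-packings and of LS-packings of $n$ translates of $\K$. For the ball both are at most $dn$, with refinements given in \cite{BeSzSz} and \cite{Be21}. The latter paper poses the following problem and settles it for $d=2$.

\begin{conjecture}[Bezdek]\label{contact-conj}
If $\K$ is a Euclidean ball in $\Ed$, then $c_{TS}(\K,n)=c_{LS}(\K,n)$ for all $n>1$ and $d>1$.
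\end{conjecture}

We do not decide Conjecture~\ref{contact-conj} for the ball itself. Our second main result shows that in high dimensions a small perturbation of the ball moves the two quantities exponentially far apart.

\begin{theorem}\label{contact-theorem}
Let $0<\eps\leq\frac14$ and $(d-1)\eps^2\geq600$. There is a smooth $\oo$-symmetric convex body $\K$ with $\B^d[\oo,1]\subset\K\subset\B^d[\oo,1+\eps]$ and an LS-packing of translates of $\K$ in which every member touches at least $\frac18e^{(d-1)\eps^2/144}$ others. Moreover,
\begin{equation}\label{contact-gap}
\liminf_{n\to\infty}\frac{c_{LS}(\K,n)}{n}\geq\frac1{16}\,e^{(d-1)\eps^2/144},\qquad\text{whereas}\qquad c_{TS}(\K,n)\leq dn\quad\text{for all }n.
\end{equation}
\end{theorem}

\begin{remark}
For large $d$, the choice $\eps=13\sqrt{(\ln d)/d}$ already gives $c_{LS}(\K,n)>c_{TS}(\K,n)$ for all large $n$.
\end{remark}

\begin{remark}
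The closest earlier result is due to Nasz\'odi and Swanepoel \cite{NaSw}. They found smooth convex bodies for which {\it one} translate touches exponentially many others in a TS-packing. As in their work, we obtain many separable neighbours from a family of nearly orthogonal vectors. The additional task here is to arrange this around every member of a packing at once, while keeping the body close to a ball.
\end{remark}

The remaining sections contain the proofs, in the order of the statements.

\section{Proof of Theorem~\ref{cube-theorem}}\label{sec:cube}

Put $a:=\ell-1$, so that $s=a\sqrt d$. A unit diameter ball lies in $[-\frac\ell2,\frac\ell2]^d$ exactly when its center lies in $Q:=[-\frac a2,\frac a2]^d$. Note that $Q\subset\B^d[\oo,R]$, where $R:=\frac s2$.

\begin{lemma}\label{cap-lemma}
Let $X\subset\Ed\setminus\{\oo\}$ be a finite set such that
\begin{equation}\label{cap-condition}
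\langle\x,\x-\y\rangle\geq\|\x\|\qquad\text{for all distinct }\x,\y\in X.
\end{equation}
Then the unit diameter balls centered at the points of $X$ form a TS-packing.
\end{lemma}

\begin{proof}
Fix $\x\in X$ and put $\uu:=\x/\|\x\|$. Then $\langle\uu,\x\rangle=\|\x\|$, while $\langle\uu,\y\rangle\leq\|\x\|-1$ for every other $\y\in X$. So the hyperplane $\langle\uu,\cdot\rangle=\|\x\|-\frac12$ has $\B^d[\x,\frac12]$ in one of its closed halfspaces and all the other balls in the other.
\end{proof}

We first prove (i). On $Q$ the function $\|\x\|^2$ takes values in $[0,R^2]$. This interval is covered by $\lceil R\rceil$ intervals of length $R$, and $\lceil R\rceil\leq s$ because $s\geq1$. Hence there is a measurable set $S\subset Q\setminus\{\oo\}$ such that
\begin{equation}\label{shell}
\vol_d(S)\geq\frac{a^d}{s}\qquad\text{and}\qquad\left|\|\x\|^2-\|\y\|^2\right|\leq R\quad\text{for all }\x,\y\in S .
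\end{equation}
Let $X$ be a maximal subset of $S$ with pairwise distances at least $\sqrt{3R}$. For distinct $\x,\y\in X$, (\ref{shell}) gives
\[
\langle\x,\x-\y\rangle=\frac12\left(\|\x\|^2-\|\y\|^2+\|\x-\y\|^2\right)\geq\frac12(-R+3R)=R\geq\|\x\| .
\]
Therefore $N(d,\ell)\geq\card(X)$ by Lemma~\ref{cap-lemma}. By maximality, the balls of radius $\sqrt{3R}$ centered at the points of $X$ cover $S$. Also $\omega_d=\pi^{d/2}/\Gamma(\frac d2+1)\leq(2\pi e/d)^{d/2}$. Thus
\[
\card(X)\geq\frac{a^d}{s\,\omega_d(3R)^{d/2}}\geq\frac1s\left(\frac{a^2d}{6\pi eR}\right)^{d/2}=\frac1s\left(\frac{s}{3\pi e}\right)^{d/2}.
\]
Since $3\pi e<26$, this proves (\ref{main-bound}).

For (ii) we place the centers at vertices of $Q$.

\begin{lemma}\label{code-lemma}
Let $\ell>1$. If any two distinct words of $C\subset\{-1,1\}^d$ differ in at least $d/s$ coordinates, then $N(d,\ell)\geq\card(C)$.
\end{lemma}

\begin{proof}
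Let $X:=\frac a2C\subset Q$. If $\x,\y\in X$ differ in $j\geq d/s$ coordinates, then $\langle\x,\x-\y\rangle=\frac12a^2j\geq\frac s2=\|\x\|$. Apply Lemma~\ref{cap-lemma}.
\end{proof}

Let $H(\delta):=-\delta\ln\delta-(1-\delta)\ln(1-\delta)$. For $0<\delta<\frac12$, the Gilbert--Varshamov bound \cite{MaSl} provides a binary code of length $d$ with minimum distance at least $\delta d$ and with at least $2^de^{-dH(\delta)}$ words. Hence Lemma~\ref{code-lemma} yields
\begin{equation}\label{GV}
N(d,\ell)\geq e^{d(\ln2-H(1/s))}\qquad\text{whenever }s>2 .
\end{equation}
Take $s=7$, that is, $\ell=1+7/\sqrt d$. For $d\geq460$ we have
\[
\ln\ell\leq\ln\left(1+\frac7{\sqrt{460}}\right)<0.2825<0.2830<\ln2-H\left(\frac17\right),
\]
and so $N(d,\ell)>\ell^d$.

For $d=256$ we use the extended binary BCH code of length $256$, which has $2^{131}$ words and minimum distance at least $38$ \cite{MaSl}. With $\ell=\frac{27}{19}$ we have $d/s=38$. Therefore
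\[
N\left(256,\frac{27}{19}\right)\geq2^{131}>e^{90}>\left(\frac{27}{19}\right)^{256}.
\]
This completes the proof of Theorem~\ref{cube-theorem}.

\begin{proof}[Proof of Remark~\ref{exposed}]
Let $X\subset Q$ be the set of centers. For each $\x\in X$ there is a unit vector $\uu_\x$ with $\langle\uu_\x,\x-\y\rangle\geq1$ for all other $\y\in X$. Put $\p_\x:=\x+R\uu_\x\in\B^d[\oo,s]$. From $\|\vv+\w\|^2\geq4\langle\vv,\w\rangle$ we get
\[
\|\p_\x-\p_\y\|^2\geq4R\langle\x-\y,\uu_\x-\uu_\y\rangle\geq8R=4s
\]
for distinct $\x,\y\in X$. So the balls $\B^d[\p_\x,\sqrt s]$ form a packing in $\B^d[\oo,s+\sqrt s]$. Comparing volumes gives $\card(X)\leq(1+\sqrt s)^d$.
\end{proof}

\section{Proofs of Theorem~\ref{threshold-theorem} and Corollary~\ref{rho-corollary}}

The first half of Theorem~\ref{threshold-theorem} rests on a bound that does not depend on the dimension.

\begin{lemma}\label{radius-lemma}
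Let $0<b<1$. If the centers of a TS-packing of unit diameter balls lie in a ball of radius $1-b$, then the packing has at most $2^{1/b^2}$ members.
\end{lemma}

\begin{proof}
Let $Y$ be a set of at least two of the centers, and let $r\leq1-b$ be its circumradius. Translate so that $Y\subset\B^d[\oo,r]$. By total separability there are a unit vector $\uu$, a real number $\alpha$ and a partition of $Y$ into nonempty sets $Y_1,Y_2$ such that $\langle\uu,\cdot\rangle\leq\alpha-\frac12$ on $Y_1$ and $\langle\uu,\cdot\rangle\geq\alpha+\frac12$ on $Y_2$. Since $Y_2\neq\emptyset$, we have $\alpha+\frac12\leq r$. Thus every $\y\in Y_1$ satisfies $\langle\uu,\y\rangle\leq-(1-r)$, and hence
\[
\|\y+(1-r)\uu\|^2\leq r^2-(1-r)^2\leq r^2-b^2 .
\]
So the squared circumradius of $Y_1$ is at most $r^2-b^2$. By symmetry the same holds for $Y_2$.

Start from the set of all centers and repeat this splitting until only single points remain. The squared circumradius is initially less than $1$ and drops by at least $b^2$ at each step. So the resulting binary tree has depth at most $1/b^2$, and its leaves are the centers.
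\end{proof}

\begin{proof}[Proof of Theorem~\ref{threshold-theorem}]
Again write $s=(\ell-1)\sqrt d$. The cube $Q$ of admissible centers has diameter $s$. If $s<1$, then $N(d,\ell)=1\leq\ell^d$. If $1\leq s\leq2-\eta$, then Lemma~\ref{radius-lemma} with $b=\eta/2$ gives
\[
N(d,\ell)\leq2^{4/\eta^2}\leq2^{\sqrt d}\leq\left(1+\frac1{\sqrt d}\right)^d\leq\ell^d
\]
for large $d$. This proves the first assertion.

For the second we distinguish three cases. In each of them, the required size of $d$ depends only on $\eta$.

{\it (a)} If $2+\eta\leq s\leq105$, then $\ell^d\leq e^{105\sqrt d}$. On the other hand, (\ref{GV}) gives $N(d,\ell)\geq e^{cd}$ with $c:=\ln2-H(\frac1{2+\eta})>0$.

{\it (b)} If $s\geq105$ and $\ell\leq2$, then $s\leq\sqrt d$, and (\ref{main-bound}) gives $N(d,\ell)/\ell^d\geq d^{-1/2}(105/104)^{d/2}$.

{\it (c)} If $2\leq\ell\leq\sqrt d/60$, then $\frac12\ell\sqrt d\leq s\leq d$, and (\ref{main-bound}) gives
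\[
\frac{N(d,\ell)}{\ell^d}\geq\frac1d\left(\frac{\sqrt d}{52\ell}\right)^{d/2}\geq\frac1d\left(\frac{60}{52}\right)^{d/2}.
\]
In all three cases $N(d,\ell)>\ell^d$ for large $d$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{rho-corollary}]
Theorem~\ref{cube-theorem}(i) with $s=\rho$ gives a TS-packing of at least $\rho^{-1}(\rho/26)^{d/2}$ unit diameter balls whose set $X$ of centers lies in $\B^d[\oo,\rho/2]$. Let $T\subset\Ed$ be a maximal set with pairwise distances at least $2\rho$. Points of different translates $\tv+X$, $\tv\in T$, are at distance at least $\rho\geq1$. Hence the unit diameter balls centered at the points of $T+X$ form a packing. If $\x\in\tv+X$, then every member contained in $\B^d[\x,\rho/2]$ has its center in $\tv+X$. So the packing is $\rho$-separable.

The balls of radius $2\rho$ centered at the points of $T$ cover $\Ed$. Therefore the lower density of $T$ is at least $1/(\omega_d(2\rho)^d)\geq(d/(8\pi e\rho^2))^{d/2}$ points per unit volume. The corollary follows, since $26\cdot8\pi e<1800$.
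\end{proof}

\section{Proof of Theorem~\ref{ellipsoid-theorem}}

Consider the Archimedean tiling $(3,6,3,6)$ of $\Ee^2$ with unit edges. Its faces are the cells of an arrangement of three families of parallel lines. A fundamental domain has area $2\sqrt3$ and consists of one hexagon and two triangles. The squared diameter of the incircle is $3$ for a hexagon and $\frac13$ for a triangle. These incircles form a known TS-packing of incongruent disks, of density $\frac{11}{6\sqrt3}\cdot\frac\pi4$ (see \cite{FeFe, Fe}). We turn it into a packing of congruent bodies by taking products.

First let $d=2k$, and write $\Ed=\Ee^2\times\dots\times\Ee^2$. The products $F_1\times\dots\times F_k$ of faces are the cells of a periodic hyperplane arrangement. If $F_i$ has incenter $\p_i$ and inradius $r_i$, then the cell contains the ellipsoid
\[
\left\{(\y_1,\dots,\y_k)\ \Bigg|\ \sum_{i=1}^k\frac{\|\y_i-\p_i\|^2}{r_i^2}\leq1\right\},
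\]
whose volume is $2^{-d}\omega_d\prod_{i=1}^k(2r_i)^2$. For $0\leq j\leq k$, let $\mathcal P_j$ consist of the ellipsoids of those cells that have exactly $j$ triangular factors. The members of $\mathcal P_j$ are congruent. They lie in distinct cells of the arrangement, so they form a TS-packing. Its density is
\[
\binom kj\,\frac{2^j\,3^{-j}\,3^{k-j}}{(2\sqrt3)^k}\;2^{-d}\omega_d .
\]
These $k+1$ densities add up to $\left(\frac{11}{6\sqrt3}\right)^k2^{-d}\omega_d$, so one of them is at least the value claimed.

If $d=2k+1$, we take one more factor, the real line cut at the integers, and give the ellipsoids one more semiaxis, of length $\frac12$. The computation is unchanged.

Finally, $77\ln\frac{11}{6\sqrt3}>4.37>\ln78$, and $\frac{11}{6\sqrt3}>\frac{k+2}{k+1}$ for $k\geq77$. So the density exceeds $2^{-d}\omega_d$ whenever $k\geq77$. This completes the proof of Theorem~\ref{ellipsoid-theorem}.

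\section{Proof of Theorem~\ref{contact-theorem}}

We begin with the upper bound in (\ref{contact-gap}), which holds for all smooth bodies. It follows from a lemma of Haussler, Littlestone and Warmuth \cite{HLW}. Suppose that $V\subset\{0,1\}^q$ and that no projection of $V$ onto $d+1$ coordinates is all of $\{0,1\}^{d+1}$. The lemma says that then at most $d\,\card(V)$ pairs of elements of $V$ differ in exactly one coordinate.

\begin{lemma}\label{TS-lemma}
If $\K$ is a smooth convex body in $\Ed$, then $c_{TS}(\K,n)\leq dn$.
\end{lemma}

\begin{proof}
Given a TS-packing of $n$ translates of $\K$, choose distinct hyperplanes $H_1,\dots,H_q$ that miss all the interiors and together separate all the pairs. Record for each member the side of each $H_i$ on which it lies. This gives $n$ distinct vectors in $\{0,1\}^q$. Any $d+1$ hyperplanes cut $\Ed$ into fewer than $2^{d+1}$ cells, so the quoted lemma applies to these vectors. A hyperplane that separates two touching members supports both at a common point, and is therefore unique by smoothness. Hence the vectors of two touching members differ in exactly one coordinate.
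\end{proof}

For the construction we choose the centers first and the body afterwards. Put
\[
m:=d-1,\qquad\beta:=\frac\eps6\leq\frac1{24},\qquad\lambda:=\frac14e^{m\beta^2/4}.
\]
Since $m\beta^2/4\geq600/144>\ln64$, we have $\lambda\geq16$.

\begin{lemma}\label{lattice-lemma}
There are a lattice $M\subset\Ee^m$ and a vector $\tv\in\Ee^m$ with the following properties, where $Z:=(M+\tv)\cap\B^m[\oo,1]$.

{\rm (a)} All vectors of $M\setminus\{\oo\}$ and of $M+\tv$ have norm greater than $1-\beta$.

{\rm (b)} $\card(Z)\geq\lambda/2$.

{\rm (c)} $|\langle\z,\z'\rangle|\leq\beta$ for all distinct $\z,\z'\in Z$.
\end{lemma}

\begin{proof}
Put $\nu:=\lambda/\omega_m$. Let $M$ be a random lattice of covolume $1/\nu$, distributed according to the invariant probability measure, and let $\tv$ be uniform modulo $M$. Write ${\rm E}$ for expectation. For measurable $f\geq0$, Siegel's mean value theorem \cite{Si} states that ${\rm E}\sum_{\vv\in M\setminus\{\oo\}}f(\vv)=\nu\int f$. Averaging over $\tv$ gives ${\rm E}\sum_{\z\in M+\tv}f(\z)=\nu\int f$. Applying the second formula and then the first, we obtain
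\begin{equation}\label{pairs}
{\rm E}\sum_{\substack{\z,\z'\in M+\tv\\ \z\neq\z'}}F(\z,\z')=\nu\,{\rm E}\sum_{\vv\in M\setminus\{\oo\}}\int F(\z,\z+\vv)\,d\z=\nu^2\iint F
\end{equation}
for measurable $F\geq0$.

The expected number of vectors that violate (a) is $2\lambda(1-\beta)^m\leq\frac12e^{-m\beta^2/4}\leq\frac1{128}$.

The mean of $\card(Z)$ is $\lambda$, and by (\ref{pairs}) its variance is also $\lambda$. So, by Chebyshev's inequality, (b) fails with probability at most $4/\lambda\leq\frac14$.

For a unit vector $\uu$, the cap $\langle\uu,\cdot\rangle\geq\beta$ occupies at most the fraction $e^{-m\beta^2/2}$ of the unit sphere of $\Ee^m$ \cite[Lemma 2.2]{Ba}. Hence two independent uniform points of $\B^m[\oo,1]$ satisfy $|\langle\z,\z'\rangle|>\beta$ with probability at most $2e^{-m\beta^2/2}$. By (\ref{pairs}), the expected number of ordered pairs that violate (c) is at most $2\lambda^2e^{-m\beta^2/2}=\frac18$.

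As $\frac1{128}+\frac14+\frac18<1$, all three properties hold with positive probability.
\end{proof}

Identify $\Ed$ with $\Ee^m\times\mathbb R$ and put $h:=\sqrt\beta$. The set of centers of our packing is $A\cup A'$, where
\[
A:=M\times\{0\}\qquad\text{and}\qquad A':=(M+\tv)\times\{h\}.
\]
For $\z\in Z$ define a vector and a linear functional by
\[
\x_\z:=(\z,h)\qquad\text{and}\qquad f_\z(\y,\xi):=\frac{\langle\z,\y\rangle-h\xi}{\|\z\|^2-\beta}.
\]
The vectors $\pm\x_\z$ will join touching translates, and the functionals $f_\z$ will define the separating hyperplanes. By (a), the denominator of $f_\z$ is greater than $1-3\beta$. Using also (c), we obtain
\begin{equation}\label{f-values}
f_\z(\x_\z)=1\qquad\text{and}\qquad-1<-\frac{2\beta}{1-3\beta}\leq f_\z(\x_{\z'})\leq0\quad\text{for }\z'\in Z\setminus\{\z\}.
\end{equation}
Moreover,
\begin{equation}\label{f-norm}
\|\x_\z\|\leq\sqrt{1+\beta}<1+\beta\qquad\text{and}\qquad\|f_\z\|\leq\frac{\sqrt{1+\beta}}{1-3\beta}<\frac1{1-4\beta}.
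\end{equation}

Let $\D_0:=\B^d[\oo,1-4\beta]\cup\{\pm\x_\z\ |\ \z\in Z\}$. The differences of centers form the discrete set $A\cup A'\cup(-A')$. Let $W$ be the finite set of those differences that have norm at most $1+\beta$ and are distinct from $\oo$ and from all the $\pm\x_\z$. The next lemma allows us to cut these unwanted differences away from $\D_0$.

\begin{lemma}\label{cut-lemma}
$|\langle\w,\x\rangle|<\|\w\|^2$ for all $\w\in W$ and $\x\in\D_0$.
\end{lemma}

\begin{proof}
Since $\D_0$ is $\oo$-symmetric, it suffices to show that $\langle\w,\x\rangle<\|\w\|^2$. By (a) we have $\|\w\|>1-\beta$, which settles the case $\|\x\|\leq1-4\beta$. Now let $\x=\pm\x_\z$. If the last coordinate of $\w-\x$ is $\pm2h$, then $\|\w-\x\|^2\geq4\beta$. Otherwise $\w-\x$ is a nonzero vector of $A\cup A'\cup(-A')$, and (a) gives $\|\w-\x\|^2>(1-\beta)^2>4\beta$. In both cases
\[
2\left(\|\w\|^2-\langle\w,\x\rangle\right)=\|\w\|^2-\|\x\|^2+\|\w-\x\|^2\geq(1-\beta)^2-(1+\beta)+4\beta>0 .\qedhere
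\]
\end{proof}

As $W$ is finite and $\D_0$ is compact, there is $0<\theta<1$ with $|\langle\w,\x\rangle|<\theta\|\w\|^2$ for all $\w\in W$ and $\x\in\D_0$. Consider the $\oo$-symmetric convex body
\[
\D_1:=\left\{\x\in\B^d[\oo,1+\beta]\ \Big|\ |f_\z(\x)|\leq1\ \text{for }\z\in Z,\quad|\langle\w,\x\rangle|\leq\theta\|\w\|^2\ \text{for }\w\in W\right\}.
\]
It contains no nonzero difference of centers other than the $\pm\x_\z$. By (\ref{f-norm}), the ball $\B^d[\oo,1-4\beta]$ lies in its interior. By (\ref{f-values}) and (\ref{f-norm}), the point $\x_\z$ satisfies every defining inequality strictly, except for $f_\z\leq1$. So near $\x_\z$ the body $\D_1$ coincides with the halfspace $f_\z\leq1$.

Let $\D$ be the union of all closed balls of radius $\delta$ contained in $\D_1$, where $\delta>0$ is small. It is the Minkowski sum of a convex body and $\B^d[\oo,\delta]$, so it is a smooth $\oo$-symmetric convex body. By the preceding paragraph, for small enough $\delta$ we have $\D_0\subset\D\subset\D_1$, and the points $\pm\x_\z$ lie on the boundary of $\D$.

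Put $\K:=\frac12\D$. Two translates of $\K$ overlap if and only if the difference of their centers lies in the interior of $\D$, and they touch if and only if it lies on the boundary of $\D$. Therefore
\[
\mathcal P:=\{\p+\K\ |\ \p\in A\cup A'\}
\]
is a packing. The members touching $\p+\K$ are exactly the bodies $\p+\x_\z+\K$, $\z\in Z$, if $\p\in A$, and exactly the bodies $\p-\x_\z+\K$, $\z\in Z$, if $\p\in A'$. By (b), every member touches at least $\lambda/2=\frac18e^{(d-1)\eps^2/144}$ others.

We check that $\mathcal P$ is locally separable. Up to a translation and a reflection in $\oo$, any member and its neighbours form the family $\{\K\}\cup\{\x_\z+\K\ |\ \z\in Z\}$. Fix $\z\in Z$. Since $\D\subset\D_1$, we have $|f_\z|\leq\frac12$ on $\K$. Hence (\ref{f-values}) shows that $f_\z\geq\frac12$ on $\x_\z+\K$, and that $f_\z\leq\frac12$ on $\x_{\z'}+\K$ for all $\z'\neq\z$. So the hyperplane $f_\z=\frac12$ separates $\x_\z+\K$ from all the other bodies of the family. Thus the family is a TS-packing.

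Every subfamily of an LS-packing is an LS-packing. Take the $n$ members of $\mathcal P$ whose centers are closest to $\oo$. The centers of $\mathcal P$ form two translates of an $m$-dimensional lattice, so for all but $o(n)$ of the chosen members, all their neighbours are chosen as well. Hence $c_{LS}(\K,n)\geq(\lambda/4-o(1))n$. Together with Lemma~\ref{TS-lemma}, this proves (\ref{contact-gap}).

Finally, $\B^d[\oo,1-4\beta]\subset\D\subset\B^d[\oo,1+\beta]$, and $\frac{1+\beta}{1-4\beta}\leq1+6\beta=1+\eps$ because $\beta\leq\frac1{24}$. Scaling the whole configuration by $\frac2{1-4\beta}$ completes the proof of Theorem~\ref{contact-theorem}.

\end{document}
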